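# Stability tests of New General Relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical tests confine the parameter $k$ of New General Relativity (NGR) to within a few times $10^{-5}$ of its General Relativity value $k=2$. We show that static bodies made of ideal matter are linearly unstable for every $k^2>1$ other than $k=\pm2$, whatever the axial coupling. For $k^2<4$, monopole radiation amplifies radial pulsations. For $k^2>4$, dipole radiation amplifies torsional oscillations. If the axial coupling vanishes, the dipole perturbations obey an elliptic equation and have unbounded growth rates. The radial instability is fast enough to overcome dissipation in a neutron star. Within a standard stellar model this gives $k-2\gtrsim-10^{-9}$, four orders of magnitude tighter than the lower limit from the classical tests.

## 1 Introduction

A modified theory of gravity is usually tested first by following planets and light rays in its static spherical field. The theory should also allow the body that produces this field to stay at rest. This paper uses the second requirement to constrain New General Relativity [1], the three-parameter extension of the Teleparallel Equivalent of General Relativity (TEGR).

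The static solution of NGR [1, 2] contains the mass and one combination $k$ of the couplings $a,b,c$. The post-Newtonian limit was studied in [1, 3]. Vandeev, Parkhomenko, Semenova and Matveev [4] worked out five classical tests and reported $k-2=(1.8\pm1.8)\times10^{-5}$.

Stability has been studied mainly on Minkowski and cosmological backgrounds. The generic theory has vector modes of indefinite energy, and a scalar whose kinetic term can have either sign [5, 6, 7, 8]. Whether the vector modes amount to an instability is disputed [9]. The subclass $a=b$, called Type 3, is ghost-free on Minkowski space for $k^2>4$ [8] and is being explored in cosmology [10, 11], although strong coupling is a concern [9, 12]. Radiation from prescribed sources was recently considered in a parity-violating extension [13]. To our knowledge, growth rates for perturbations of a material body in NGR have not been derived.

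Our method has precedents in other theories. Radiation-driven instabilities of rotating stars are due to Chandrasekhar [14] and Friedman and Schutz [15]. Scalar damping of radial pulsations is known in Brans–Dicke theory [16], and negative radiated energy was used to test Rosen's theory in [17].

Section 2 puts the field equations in a convenient form, and Section 3 recalls the static field. Section 4 derives the exact quadratic action for odd-parity dipole perturbations. Section 5 gives three tests, which together cover all $k^2>1$, $k^2\neq4$. Section 6 includes dissipation and compares the result with earlier limits.

## 2 New General Relativity

In the conventions of [4], the gravitational Lagrangian is

$$
\frac a4T^{\alpha\mu\nu}T_{\alpha\mu\nu}+\frac b2T^{\alpha\mu\nu}T_{\mu\alpha\nu}-cT^\mu T_\mu
=\frac{a+b}2\,\mathbb T+\Big(\frac{a+b}2-c\Big)T^\mu T_\mu+\frac{a-b}{24}H^{\alpha\mu\nu}H_{\alpha\mu\nu}.\tag{1}
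$$

Here $\mathbb T$ is the TEGR scalar and $H=e_a\wedge de^a$ is the axial torsion. We change to signature $(-+++)$, set the speed of light to one, and absorb $(a+b)/2>0$ into $\varkappa=8\pi G_*$. Up to a boundary term,

$$
S=\frac1{2\varkappa}\int d^4x\,|e|\Big(R+\lambda\,\tau^a\tau_a-\frac{\chi}{12}H^{\alpha\mu\nu}H_{\alpha\mu\nu}\Big)+S_{\rm m},\tag{2}
$$

where

$$
\tau_a=e_a^\mu T_\mu=\frac{\partial_\mu(|e|e_a^\mu)}{|e|},\qquad
\lambda=\frac{2c}{a+b}-1=\frac{k^2-4}{6},\qquad \chi=\frac{a-b}{a+b}.\tag{3}
$$

Matter couples only to the metric. We assume $k^2>1$, that is $\lambda>-1/2$, which includes the whole range allowed by the classical tests. We also take $\lambda\ne0$.

With $N_{\mu\nu}=e^a_\nu\partial_\mu\tau_a$, variation of (2) gives

$$
G_{\mu\nu}-\lambda\Big[N_{\mu\nu}-g_{\mu\nu}\big(N^\alpha{}_\alpha+\tfrac12\tau^a\tau_a\big)\Big]+\chi\,(\text{terms containing }H)=\varkappa\,\mathcal T_{\mu\nu}.\tag{4}
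$$

Put $e^a_\mu=\delta^a_\mu+u^a{}_\mu$ and $h_{\mu\nu}=2u_{(\mu\nu)}$, and move all nonlinear terms to the right:

$$
G^{(1)}_{\mu\nu}[h]-\lambda(\partial_\mu\tau_\nu-\eta_{\mu\nu}\,\partial\!\cdot\!\tau)+\chi\mathcal H_{\mu\nu}=\varkappa\,\theta_{\mu\nu}.\tag{5}
$$

In this equation $\tau_\mu=\partial_\mu u^\nu{}_\nu-\partial_\nu u^\nu{}_\mu$ is the linearised torsion vector, and $\mathcal H_{\mu\nu}$ is a nonzero multiple of the linearised $\partial^\alpha H_{\alpha\mu\nu}$. The left side is identically conserved, so $\partial_\nu\theta^{\mu\nu}=0$.

For symmetric $\theta_{\mu\nu}$, the antisymmetric part of (5) is solved by $H=0$ and $\tau_\mu=\partial_\mu\Phi$. Since $\partial\cdot\tau=-R^{(1)}/2$, the rest becomes

$$
(2+3\lambda)\,\Box\Phi=\varkappa\,\theta^\mu{}_\mu,\qquad G^{(1)}_{\mu\nu}[h+\lambda\Phi\eta]=\varkappa\,\theta_{\mu\nu}.\tag{6}
$$

These are the linearised Brans–Dicke equations with parameter $1/\lambda$.

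## 3 Static solution

We use the tetrad of [2, 4] in Cartesian form, with isotropic radius $r$ and $\hat x=x/r$:

$$
e^0=f(r)\,dt,\qquad e^i=g(r)\,dx^i.
$$

It has $H=0$, $\tau_0=0$ and

$$
\tau_i=\frac wg\,\hat x_i,\qquad w=(\ln fg^2)'.\tag{7}
$$

In a weak field, (6) gives $f=1-U$ and $g=1+\gamma U$, where $U$ is the Newtonian potential with gravitational constant $G$, and

$$
G=\frac{2+4\lambda}{2+3\lambda}\,G_*,\qquad
\gamma=\frac{1+\lambda}{1+2\lambda}=\frac{k^2+2}{2(k^2-1)},\qquad
w=-\frac{GM(r)}{(1+2\lambda)\,r^2}.\tag{8}
$$

Here $M(r)$ is the enclosed mass. This $\gamma$ agrees with the light deflection found in [4]. Below, $\rho$ denotes the density of the body, $M$ its total mass and $R$ its radius.

## 4 Dipole perturbations

Let $n$ be a constant unit vector along the polar axis, $X=n\times x$, and $\cos\vartheta=n\cdot\hat x$. The general odd-parity dipole perturbation with this axis is $e^a=(\exp\ell)^a{}_b\,\tilde e^b$, where

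$$
\begin{gathered}
\tilde e^0=f\,dt,\qquad \tilde e^i=g\,(dx^i+X^i\mathcal A),\qquad \mathcal A=\Omega\,dt+\Psi\,dr,\\
\ell_{0i}=\alpha X_i,\qquad \ell_{ij}=\epsilon_{ijk}\,(A\,n_k+B\cos\vartheta\,\hat x_k).
\end{gathered}\tag{9}
$$

The five amplitudes depend on $t$ and $r$. A coordinate rotation through an angle $\zeta(t,r)$ about $n$ shifts $\mathcal A$ by $d\zeta$ and $A$ by $-\zeta$. We use it to set $A=0$, which fixes the gauge completely.

**Metric and matter.** The metric differs from the static one by $d\varphi\to d\varphi+\mathcal A$. By the Kaluza–Klein formula, the curvature scalar changes by $g_{\varphi\varphi}F^2/(2f^2g^2)$, where $F=\dot\Psi-\Omega'$. The matter is displaced by an angle $\xi(t,r)$ about $n$. Its action can depend only on the invariant one-form $\mathcal C=\mathcal A+d\xi$.

**Vector torsion.** The dual frame is

$$
\tilde e_0=f^{-1}(\partial_t-\Omega\,X\!\cdot\!\nabla),\qquad \tilde e_i=g^{-1}(\partial_i-\Psi\hat x_i\,X\!\cdot\!\nabla).
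$$

Its divergences are $0$ and $(w\hat x_i-\Psi X_i/r)/g$, respectively. In this frame the torsion vector has components

$$
\tilde\tau_c=\operatorname{div}\tilde e_c+\tilde e_d(\ell_c{}^d)-\tfrac12[\ell,\tilde e_d\ell]_c{}^d+O(\ell^3).\tag{10}
$$

The first-order part is $\tilde\tau_i=vX_i$, with

$$
v=\frac{\dot\alpha}f+\frac1g\Big(\frac B{r^2}-\frac\Psi r\Big).\tag{11}
$$

At second order only the radial component enters the action, because the background $\tau_a$ is radial. The identities $\hat x^j\ell_j{}^d=0$ and $x\cdot(n\times X)=-X^2$ give

$$
\hat x^j\tilde\tau^{(2)}_j=\frac{\Omega\alpha X^2}{fr}-\frac{\alpha^2X^2-2B^2\cos^2\vartheta}{2gr}.
$$

**Axial torsion.** To first order, $H=\tilde e_a\wedge d\tilde e^a-d\ell_{ab}\wedge\tilde e^a\wedge\tilde e^b$. With $\sigma=\sin^2\vartheta\,d\varphi$, this is

$$
H=g^2r^2\big[h_2\,dt\wedge dr\wedge\sigma-(h_0\,dt+h_1\,dr)\wedge d\sigma\big],
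$$

where

$$
h_0=\Omega-\frac{2f}g\alpha+\dot B,\qquad h_1=\Psi+B'+\frac{2B}r,\qquad
h_2=\dot\Psi-\frac{(r^2\Omega)'}{r^2}+\frac{2f}g\frac{(r^2\alpha)'}{r^2}.\tag{12}
$$

Integration over angles gives the quadratic action $\frac{8\pi}3\int dt\,dr\,(\mathcal L_0+\mathcal L_\lambda+\mathcal L_\chi)$, with

$$
\begin{aligned}
\mathcal L_0&=\frac{g^3r^4}{4\varkappa f}F^2+\frac{g^3r^4}2\Big(\frac{g^2}f\rho\,\mathcal C_t^2-f\mu\,\mathcal C_r^2\Big),\\
\mathcal L_\lambda&=\frac{\lambda}{2\varkappa}fg^3r^4v^2+\frac{m}{2\varkappa}\Big(\frac{2g}f\Omega\alpha-\alpha^2+\frac{B^2}{r^2}\Big),\qquad m=\lambda fg\,r^3w,\\
\mathcal L_\chi&=\frac{\chi g^3r^2}{4\varkappa}\Big(\frac{r^2h_2^2+2h_0^2}f-\frac{2f}{g^2}h_1^2\Big).
\end{aligned}\tag{13}
$$

Here $\mu$ is the shear modulus. In a relativistic body, $\rho$ and $\mu$ include the usual corrections from the background stress. No weak-field expansion has been made in (13).

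## 5 Tests

### 5.1 Radial pulsations

Spherically symmetric perturbations have $H=0$, so this test does not depend on $\chi$. We use the standard slow-motion expansion and energy balance.

First we find the energy flux. For any function $\Phi$, the relation $\partial\cdot\tau=-R^{(1)}/2$ implies, up to total derivatives,

$$
(|e|R)_2[h]+\lambda\tau^2=(|e|R)_2[h+\lambda\Phi\eta]-\tfrac12\lambda(2+3\lambda)(\partial\Phi)^2+\lambda(\tau-\partial\Phi)^2,\tag{14}
$$

where the subscript denotes the quadratic part. In the wave zone $\tau=\partial\Phi$, so the last term carries no flux. By (6) and Birkhoff's theorem, the first term carries none either. Write the outgoing solution as

$$
\Phi=\frac{2G_*\,Q(t-r)}{(2+3\lambda)\,r}.
$$

The luminosity is then

$$
L=\frac{\lambda(2+3\lambda)}{2\varkappa}\,4\pi r^2\dot\Phi^2=\frac{1-\gamma}2\,G\,\dot Q^2.\tag{15}
$$

It is negative for $k^2<4$, however strong the field inside the source.

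Next we find $Q$. Let $I=\int\rho r^2d^3x$. At Newtonian order $\theta^{00}=\rho$ and $\theta^{i0}=\rho V^i$, where $V$ is the velocity. The conservation law therefore gives $\int\theta^{ii}d^3x=\ddot I/2$, gravitational stresses included. Expanding the retarded solution of (6), we obtain

$$
Q=\int(\theta^{00}-\theta^{ii})\,d^3x+\frac{\ddot I}6=\text{const}-\frac{\ddot I}3.\tag{16}
$$

The source also has an antisymmetric component $\theta_{[0r]}$, which does not affect this order. It comes from the nonlinear part of $\lambda N_{[0r]}$ and has size $\lambda U\dot U/(\varkappa R)\sim\lambda\rho VU$. By (5) it changes $\tau$ to $d\Phi+s\,dt$, with $|s'|=2\varkappa|\theta_{[0r]}/\lambda|$, and adds $\dot s$ to $\Box\Phi$. The integral of $\dot s$ is smaller than $\varkappa\ddot I$ by a factor of order $U$.

Now take a radial mode with displacement $\delta r(r)\cos\omega t$, in a star that is stable in Newtonian theory. Its energy is $E=\frac12\omega^2\int\rho\,\delta r^2d^3x$, and $I$ oscillates with amplitude $2\int\rho r\,\delta r\,d^3x$. The mode amplitude grows at the rate $-\langle L\rangle/2E$, that is

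$$
\boxed{\ \Gamma_{\rm rad}=\frac{4-k^2}{18(k^2-1)}\,G\omega^4I_{\rm eff},\qquad
I_{\rm eff}=\frac{\big(\int\rho r\,\delta r\,d^3x\big)^2}{\int\rho\,\delta r^2\,d^3x}.\ }\tag{17}
$$

The radial problem is of Sturm–Liouville type. Its fundamental mode has no node, so $I_{\rm eff}>0$. Hence **every weakly relativistic ideal star is unstable when $1<k^2<4$.**

### 5.2 Torsional oscillations

For $k^2>4$ the radial modes are damped, and we turn to the dipole sector. In General Relativity this sector does not radiate [18], so no tensor damping competes with the effect we seek.

Let $\chi\ne0$, and consider an elastic ball with $\rho,\mu>0$ on $[0,R]$. We expand in $G$, holding the ball and the couplings fixed. Afterwards we use $\omega R\ll1$, which says that shear waves are slow compared with light.

**The unperturbed mode.** The part $\mathcal L_0$ alone defines a self-adjoint problem with real frequencies and $F=0$ outside the body. As $G\to0$ it reduces to

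$$
(\mu r^4\xi')'+\omega^2\rho r^4\xi=0,\qquad \xi'(R)=0,\qquad (r^4F)'=-2\varkappa\rho r^4\dot\xi.\tag{18}
$$

For $\omega\ne0$ this gives $\int\rho\xi r^4dr=0$. The torque $j=\mu r^4\xi'$ satisfies

$$
\Big(\frac{j'}{\rho r^4}\Big)'+\frac{\omega^2j}{\mu r^4}=0,\qquad j(0)=j(R)=0.
$$

The lowest eigenfunction of this problem has no interior zero. We take this mode and choose its sign so that $\xi'>0$ on $(0,R)$.

**Elimination of the Lorentz fields.** At fixed $\mathcal C$, and hence fixed $F$, three fields remain: $\alpha$, $B$ and the freedom $\mathcal A\to\mathcal A+d\zeta$. They occur only in $\mathcal L_\lambda+\mathcal L_\chi$. We eliminate them using regularity at the centre and outgoing waves at infinity.

On a flat background their equations are $\lambda\partial_{[\mu}\tau_{\nu]}=\chi\mathcal H_{\mu\nu}$. Odd parity gives $\partial\cdot\tau=0$, and the linearised $H$ is closed. Taking the divergence and the curl therefore yields $\Box\tau=0$ and $\Box H=0$. A regular outgoing solution of the homogeneous wave equation vanishes, so $v=h_0=h_1=h_2=0$.

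Put $\alpha=P/2$ and $B=-rS/2$. By (11) and (12), these conditions become

$$
\Omega=P+\frac r2\dot S,\qquad \Psi=\frac{3S+rS'}2,\qquad \dot P=\frac{(r^4S)'}{r^4}.\tag{19}
$$

They imply $F=\dot S-P'$. Together with (18), this gives

$$
-\ddot P+P''+\frac4rP'=2\varkappa\rho\,\dot\xi.\tag{20}
$$

Now restore the background field to first order. The first-order change of a stationary value is the change of the functional evaluated on the unperturbed solution. The terms quadratic in $v$ and $h_i$ contribute nothing, because these quantities vanish on that solution. Only the term containing $m$ remains, and it equals

$$
\frac{\lambda r^3w}{8\varkappa}\,\big(3P^2+2rP\dot S+S^2\big).
$$

In particular, $\chi$ drops out at this order.

**The frequency shift.** Substitute

$$
\xi(r)\cos\omega t,\qquad P=2\varkappa\omega\,Y(r)\sin\omega t,\qquad S=2\varkappa\omega^2W(r)\cos\omega t,
$$

where $W=r^{-4}\int_0^rYs^4ds$ by (19). Twice the time average of the action is a symmetric quadratic functional of the radial profiles. We evaluate it on complex outgoing profiles, without complex conjugation, as is usual for radiating modes with time dependence $e^{-i\omega t}$. The correction to it is

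$$
\Sigma=\frac{\lambda\varkappa\omega^2}2\int_0^\infty r^3w\,\big(3Y^2-2\omega^2rYW+\omega^2W^2\big)\,dr.\tag{21}
$$

The outgoing solution of (20) is expressed through spherical Bessel and Hankel functions:

$$
Y(r)=i\omega\int_0^R\frac{j_1(\omega r_<)\,h^{(1)}_1(\omega r_>)}{r\,r_1}\,\rho(r_1)\,\xi(r_1)\,r_1^4\,dr_1,\tag{22}
$$

where $r_<$ and $r_>$ are the smaller and the larger of $r$ and $r_1$.

Use $3j_1(x)/x=1-x^2/10+\dots$ and (18). Inside the ball, to leading order in $\omega R$,

$$
\operatorname{Re}Y=-\frac1{\omega^2}\int_r^R\mu\xi'\,ds,\qquad
\operatorname{Im}Y=\frac{\omega^3}9Z,\tag{23}
$$

with

$$
Z=-\frac{\omega^2}{10}\int_0^R\rho\xi r^6dr=-\frac15\int_0^R\mu\xi'r^5dr.
$$

The leading part of $\operatorname{Im}\Sigma$ comes from the term $3Y^2$ inside the ball. The other contributions are smaller:

- Inside, $W$ is of order $RY$, so the terms containing $W$ have relative size $(\omega R)^2$.
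- For $R<r\ll1/\omega$, one has $\operatorname{Re}Y\simeq Z/(3r^3)$ and $\operatorname{Re}W\simeq Z/(\omega^2r^4)$. This region also has relative size $(\omega R)^2$.
- In the wave zone, $Y$ and $\omega W$ are of order $\omega Ze^{i\omega r}/r^2$. The integral converges and has relative size $(\omega R)^3$.

Define $\mathcal M(r)=\int_0^rsM(s)\,ds$. Inserting (8) and (23) into (21) and exchanging the order of integration gives

$$
\operatorname{Im}\Sigma=-\frac{\lambda\varkappa G\,\omega^3}{15(1+2\lambda)}\int_0^R\mu\xi'r^5dr\int_0^R\mu\xi'\mathcal M\,dr.
$$

The eigenvalue condition is $\frac12(\omega^2-\omega_0^2)\int\rho\xi^2r^4dr+\Sigma=0$, where $\omega_0$ is the real frequency determined by $\mathcal L_0$. The growth rate $\operatorname{Im}\omega$ is therefore

$$
\boxed{\ \Gamma_{\rm tor}=\frac{4\pi GG_*}{15}\,\frac{k^2-4}{k^2-1}\;\omega^2\,
\frac{\int_0^R\mu\xi'r^5dr\,\int_0^R\mu\xi'\mathcal M\,dr}{\int_0^R\rho\xi^2r^4dr}.\ }\tag{24}
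$$

The corrections have relative order $(\omega R)^2$, or are of higher order in $G$.

All three integrals in (24) are positive. Hence **every elastic ball with slow shear waves and sufficiently weak self-gravity is unstable when $k^2>4$ and $a\ne b$.** Since $\operatorname{Im}\omega>0$, the outgoing mode decays exponentially at spatial infinity.

For example, a homogeneous ball with shear speed $v_s$ has $\xi=j_1(\omega r/v_s)/r$ and $j_2(\omega R/v_s)=0$. Equation (24) becomes

$$
\Gamma_{\rm tor}=\frac2{25}\,\frac{k^2-4}{k^2-1}\,\frac{GG_*M^2}{R}\,\omega^2v_s^4 .
$$

### 5.3 The case $a=b$

When $\chi=0$, the flat-space equations leave part of the tetrad undetermined, and the preceding expansion does not apply. In this case (13) can be reduced exactly.

Consider a perfect-fluid star, so that $\mu=0$. The equation for $\xi$ makes $\mathcal C_t$ time independent, so $\mathcal C_t=0$ for growing modes. The following equations then hold both inside and outside the star.

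Define $\Pi=g^3r^4F/(2f)$ and $p=\lambda g^3r^4v$. Variation with respect to $\Omega$, $\Psi$, $\alpha$ and $B$ gives, respectively,

$$
\Pi'+\frac{mg}f\alpha=0,\qquad \dot\Pi+\frac{fp}{gr}=0,\qquad
\dot p=m\Big(\frac gf\Omega-\alpha\Big),\qquad \frac{fp}g+mB=0.\tag{25}
$$

Where $w\ne0$, these equations and (11) determine every amplitude from $\Pi$:

$$
\alpha=-\frac{f\Pi'}{gm},\qquad B=\frac{r\dot\Pi}m,\qquad
\Omega=-\frac{f^2\Pi'}{g^2m}-\frac{r\ddot\Pi}m,\qquad
\Psi=\frac{(1+rw)\dot\Pi-r\dot\Pi'}m.\tag{26}
$$

The remaining condition is $F=\dot\Psi-\Omega'$. Its third derivatives cancel, leaving

$$
\boxed{\ q\,\ddot\Pi+m\Big(\frac{f^2\Pi'}{g^2m}\Big)'=\frac{2\lambda f^2w}{g^2r}\,\Pi,\qquad
q=-r\Big(\ln\Big|\frac{rw}g\Big|\Big)'.\ }\tag{27}
$$

Conversely, every solution of (27) gives a solution of (25) through (26).

Outside a body of nonzero mass, $w\propto r^{-2}(1+O(1/r))$, so $q\to1$. Equation (27) is therefore **elliptic** in $(t,r)$ throughout the weak-field exterior. The factor $\lambda$ in $m$ cancels from the derivative terms, so this holds however close $k$ is to $2$.

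Growing modes exist globally. By (8), a weakly relativistic star has $w\neq0$ for $r>0$, and $w\propto r$ near the centre. For any $\Gamma>0$, put $\Pi=e^{\Gamma t}\Pi_\Gamma(r)$. The resulting ordinary differential equation has a solution $\Pi_\Gamma\sim r^5$ at the centre, for which the amplitudes (26) are regular. This solution extends to all $r$. At large $r$ it oscillates:

$$
\Pi_\Gamma\propto r^{1/2}\cos\Big(\Gamma\int\sqrt q\,\frac gf\,dr+\delta(\Gamma)\Big).
$$

Superpose these solutions with a smooth nonnegative weight supported in $[\Gamma_1,\Gamma_2]$, where $\Gamma_1>0$. Integration by parts in $\Gamma$ shows that the initial data decay faster than any power of $r$. Near the centre, the gauge-invariant metric quantity $F$ grows at least as $e^{\Gamma_1t}$, and $\Gamma_1$ is arbitrary.

Hence **for $a=b$ and $k^2\ne4$, localised perturbations of such a star grow at arbitrarily large rates.** The ellipticity is a property of the vacuum region, so dissipation in the star cannot remove it.

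## 6 Summary

### 6.1 Comparison and assessment

Take $k>0$. At two standard deviations, the estimate of [4] gives $k-2>-1.8\times10^{-5}$. It uses a lunar-ranging value of $\gamma$ whose quoted error is about ten times smaller than that of the lunar analysis [19], $\gamma-1=(1.7\pm1.6)\times10^{-4}$. We therefore take the upper limit from Cassini [20], $\gamma-1=(2.1\pm2.3)\times10^{-5}$. At two standard deviations this gives $-1.0\times10^{-4}<k-2<4\times10^{-5}$.

Real matter is dissipative, so an observational limit requires a comparison of growth and damping. We use the neutron-star model of Gusakov, Yakovlev and Gnedin [21], which has a nonsuperfluid nucleonic core. Its mass is $1.4M_\odot$ and its radius is $12.17$ km. Its fundamental radial mode is nearly homologous, with $\omega=1.705\times10^4\ {\rm s^{-1}}$.

1. **Growth.** With $I_{\rm eff}\approx MR^2/2\approx2\times10^{45}\ {\rm g\,cm^2}$, Eq. (17) gives
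$$
\Gamma_{\rm rad}\approx\frac2{27}(2-k)\,G\omega^4I_{\rm eff}\approx35\,(2-k)\ {\rm s^{-1}}.\tag{28}
$$
Since $\omega R\approx0.7$, relativistic corrections to the coefficient may be of order unity. They cannot change the sign, which is fixed by (15).

2. **Viscosity.** Equation (44) of [21] gives the pulsation energy and the viscous heating. The resulting damping rate of the amplitude is
$$
D_{\rm visc}=\big(1.3\times10^{-11}\,T_9^{-2}+3.1\times10^{-9}\,T_9^{6}\big)\ {\rm s^{-1}},\tag{29}
$$
where $T_9$ is the core temperature in units of $10^9$ K. This is below $1.4\times10^{-9}\ {\rm s^{-1}}$ for $0.1\le T_9\le0.8$. Young cooling neutron stars have core temperatures of this order [22].

3. **Rotation and magnetic field.** Rotation at angular velocity $\Omega_s$ lets the mode emit quadrupole waves. The damping rate is of order $G\omega^4I_{\rm eff}(\Omega_s^2R^3/GM)^2$. A suitable star is 1E 1207.4−5209, which is several thousand years old, with period $0.424$ s and a dipole field near $10^{11}$ G [23]. For it this estimate is $2\times10^{-9}\ {\rm s^{-1}}$. Magnetic dipole emission adds about $3\times10^{-11}\ {\rm s^{-1}}$.

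Linear stability of this star then requires $2-k\lesssim10^{-10}$. Allowing a factor of ten for the approximations, we obtain

$$
\boxed{\ k-2\gtrsim-10^{-9}.\ }\tag{30}
$$

At this limit the amplitude would grow by a factor $e$ in about a year. In the model of [21], the mode could not saturate while the core stayed cool. Nonlinear bulk viscosity matches this growth rate only at amplitudes where it heats the core faster than neutrinos cool it.

Equation (30) is an order-of-magnitude astrophysical limit, not a confidence interval. It assumes that the observed star is not undergoing a saturated instability. We have not examined superfluidity or saturation through mode coupling, and a hyperon core would damp the mode much faster [24]. For a different damping rate $D$, the limit scales as $2-k\lesssim D/(35\ {\rm s^{-1}})$. It remains stronger than that of [4] provided one stable neutron star has a damping time longer than about an hour.

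The torsional rate (24) is far below the internal friction of real solids. For $k>2$ and $a\ne b$, it therefore gives a theoretical obstruction to stability but no new observational limit.

### 6.2 Conclusion

We have examined the linear stability of static bodies in NGR for $a+b>0$ and $k^2>1$.

| Couplings | Unstable perturbation | Derivation |
|---|---|---|
| $k^2<4$, any $a-b$ | Fundamental radial mode | Leading slow-motion order, Eq. (17) |
| $k^2>4$, $a\ne b$ | Lowest torsional dipole mode | Leading weak-field and slow-motion order, Eq. (24) |
| $k^2\ne4$, $a=b$ | Dipole modes with unbounded growth rates | Exact reduction, Eq. (27) |

These cases exhaust $k^2\ne4$. **Stability of static ideal bodies therefore requires $k=\pm2$ exactly**, or equivalently $2c=a+b$. This leaves TEGR and one-parameter NGR; we make no claim about the stability of the latter.

With dissipation included, Type 3 models with $k^2\ne4$ remain unstable. For $a\ne b$, the neutron-star estimate and the Cassini measurement together give

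$$
-10^{-9}\lesssim k-2<4\times10^{-5}.
$$

The lower limit improves on the classical tests by four orders of magnitude, while the upper limit is unchanged. A fully relativistic calculation of $Q$ would sharpen the coefficient in (28).

## References

[1] K. Hayashi and T. Shirafuji, Phys. Rev. D **19**, 3524 (1979).

[2] A. Golovnev, A. N. Semenova and V. P. Vandeev, *Static spherically symmetric solutions in New General Relativity*, Class. Quantum Grav. **41**, 055009 (2024).

[3] U. Ualikhanova and M. Hohmann, Phys. Rev. D **100**, 104011 (2019).

[4] V. P. Vandeev, V. A. Parkhomenko, A. N. Semenova and M. A. Matveev, *Classical tests of New General Relativity*, arXiv:2605.05500.

[5] P. van Nieuwenhuizen, Nucl. Phys. B **60**, 478 (1973).

[6] R. Kuhfuss and J. Nitsch, Gen. Rel. Grav. **18**, 1207 (1986).

[7] A. Golovnev, A. N. Semenova and V. P. Vandeev, *Gravitational waves in New General Relativity*, JCAP **01** (2024) 003.

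[8] S. Bahamonde, D. Blixt, K. F. Dialektopoulos and A. Hell, *Revisiting stability in New General Relativity*, arXiv:2404.02972.

[9] A. Golovnev, *Degrees of freedom in modified teleparallel gravity*, arXiv:2405.14184; *Vector modes in Type 3 New GR*, arXiv:2605.22329.

[10] K. Tomonari, D. Blixt and S. Bahamonde, arXiv:2605.16869.

[11] S. K. Mishra and B. Mishra, arXiv:2611.18799.

[12] J. Beltrán Jiménez and K. F. Dialektopoulos, JCAP **01** (2020) 018.

[13] G. G. L. Nashed, arXiv:2609.22396.

[14] S. Chandrasekhar, Phys. Rev. Lett. **24**, 611 (1970).

[15] J. L. Friedman and B. F. Schutz, Astrophys. J. **222**, 281 (1978).

[16] R. E. Morganstern and H.-Y. Chiu, Phys. Rev. **157**, 1228 (1967).

[17] C. M. Will and D. M. Eardley, Astrophys. J. Lett. **212**, L91 (1977).

[18] B. L. Schumaker and K. S. Thorne, Mon. Not. R. Astron. Soc. **203**, 457 (1983).

[19] L. Biskupek, J. Müller and J.-M. Torre, Universe **7**, 34 (2021).

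[20] B. Bertotti, L. Iess and P. Tortora, Nature **425**, 374 (2003).

[21] M. E. Gusakov, D. G. Yakovlev and O. Y. Gnedin, Mon. Not. R. Astron. Soc. **361**, 1415 (2005), arXiv:astro-ph/0502583.

[22] D. G. Yakovlev and C. J. Pethick, Annu. Rev. Astron. Astrophys. **42**, 169 (2004).

[23] E. V. Gotthelf, J. P. Halpern and J. Alford, Astrophys. J. **765**, 58 (2013).

[24] P. Haensel, K. P. Levenfish and D. G. Yakovlev, arXiv:astro-ph/0110575.
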